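\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\title{A Hunt-Muckenhoupt-Wheeden theorem for the Bakry-Riesz vector and the Gaussian $A_2$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\textbf{Abstract.} We determine all weights for which the Gaussian Riesz vector and its adjoint are bounded on weighted $L^p$, $1<p<\infty$. The weight must satisfy a local Muckenhoupt condition, and its averages must grow strictly below a critical exponential rate in the Agmon distance. The same characterization holds for a large class of measures $e^{-\varphi}dx$ on $\R^n$, with no sign condition on the curvature.\\
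For all these measures the classical $A_p$ condition over balls is sufficient. In the Gauss space we prove the sharp bound in this classical characteristic, which is linear when $p=2$.

\section{Introduction}

To a measure $d\mu_\varphi=e^{-\varphi}dx$ on $\R^n$ one attaches the diffusion operator $\Delta_\varphi=\Delta-\nabla\varphi\cdot\nabla$ and the Bakry-Riesz vector $\mathcal R_\varphi=\nabla(-\Delta_\varphi)^{-1/2}$. The choice $\varphi=0$ gives the Hilbert and Riesz transforms. The choice $\varphi=|x|^2/2$ gives the Gaussian Riesz transforms of Muckenhoupt \cite{Mu} and Meyer \cite{Me}. Bakry \cite{Bak} proved that $\mathcal R_\varphi$ is bounded on $L^p(\mu_\varphi)$ whenever $\varphi$ is convex.

We ask for which weights $\omega$ the operator $\mathcal R_\varphi$ and its adjoint are bounded on $L^p(\omega\mu_\varphi)$. When $\varphi=0$, the answer goes back to Hunt-Muckenhoupt-Wheeden \cite{HMW} and Coifman-Fefferman \cite{CF}. These are the weights with finite classical characteristic
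\[
Q_p(\omega)=\sup_B\Big(\frac1{\mu_\varphi(B)}\int_B\omega\,d\mu_\varphi\Big)\Big(\frac1{\mu_\varphi(B)}\int_B\omega^{1-p'}d\mu_\varphi\Big)^{p-1},
\]
where $B$ ranges over all balls. In that case the norm on $L^2(\omega)$ is at most a multiple of $Q_2(\omega)$, by Petermichl \cite{Pet}. Hyt\"onen \cite{Hy} extended this to all Calder\'on-Zygmund operators, and Bernicot-Frey-Petermichl \cite{BFP} to Riesz transforms on a class of doubling manifolds.

For $\varphi\neq0$, Dahmani \cite{Da} obtained a dimension-free linear bound under non-negative Bakry-Emery curvature, in terms of the Poisson characteristic $\widetilde Q_2(\omega)=\sup P_t\omega\,P_t\omega^{-1}$. See \cite{DPW} for the Euclidean case and \cite{DPS} for other exponents. The Poisson condition is far from necessary: in the Gauss space it fails even for $\omega=(1+|x|)^\varepsilon$. The problem of using the classical characteristic with a non-doubling measure is raised in the introduction of \cite{Da}.

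We consider smooth potentials such that
\begin{equation}\label{hyp}
\liminf_{|x|\to\infty}|\nabla\varphi(x)|>0,\qquad \lim_{|x|\to\infty}\frac{|\nabla^2\varphi(x)|}{|\nabla\varphi(x)|^2}=0 .
\end{equation}
This covers Gaussian measures of any covariance, the potentials $(1+|x|^2)^{\alpha/2}$ with $\alpha\ge1$, and the Laplacian with constant drift. It also covers non-convex examples such as $-|x|^2/2$ and $(|x|^2-1)^2$. Our results are the following.
\begin{enumerate}[a)]
\item An explicit condition on $\omega$ is necessary and sufficient for $\mathcal R_\varphi$ and $\mathcal R_\varphi^*$ to be bounded on $L^p(\omega\mu_\varphi)$ (Theorem \ref{main}). For $p=2$ it says that $\omega=\omega_0e^{\psi}$, where $\omega_0$ is a local $A_2$ weight whose local averages are comparable to $1$, and where
\[
|\nabla\psi|\le\theta\,|\nabla\varphi|\quad\text{near infinity, for some }\theta<1 .
\]
\item Every weight with $Q_p(\omega)<\infty$ satisfies this condition (Theorem \ref{classical}).
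\item In the Gauss space the norm of $\mathcal R_\varphi$ is at most $C_{n,p}\,Q_p(\omega)^{\max(1,1/(p-1))}$, and the exponent is optimal (Theorem \ref{gauss}).
\end{enumerate}
In contrast with \cite{Da}, we work on $\R^n$ only, and our constants depend on the dimension.

Weights for the Gaussian Riesz transforms were studied by Harboure-Torrea-Viviani \cite{HTV}, who considered when a given weight admits some second weight giving a two weight inequality. The weighted theory of non-doubling Calder\'on-Zygmund operators \cite{To,CP,VZ} does not apply here, since the Gaussian kernel violates its size condition. The recent endpoint theorems \cite{OSS,CJLL} concern the unweighted problem.

The earlier work closest to a) concerns Schr\"odinger operators with non-negative potentials. Following Rychkov \cite{Ry} and Bongioanni-Harboure-Salinas \cite{BHS}, Bailey \cite{Bai} introduced weights that grow exponentially in the Agmon distance. He gave sufficient conditions, and for some potentials necessary ones, with different constants in the exponent. See also \cite{HYYZ} for $-\Delta+m^2$. The idea of measuring weights by the Agmon distance is taken from \cite{Bai}. Our task is to find the exact rate, and to show that the critical rate itself is excluded.

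Sufficiency follows from Agmon's estimates \cite{Ag} and a local parametrix. For necessity we rescale at infinity, in the spirit of the method of limit operators \cite{RRS}. In the limit, the symmetric part of the component of $\mathcal R_\varphi$ along $\nabla\varphi$ is the Bessel potential $(1-\Delta)^{-1/2}$. A Neumann series then produces a bounded positive operator whose kernel decays strictly more slowly, and this forces $\theta<1$. For c) we cut the global part of the Gaussian kernel into Hardy operators on thin sectors, each of which lies in a ball of controlled measure.

\section{Development}

\subsection{Setting and notations}

Let $n\ge1$ and $1<p<\infty$, and let $\varphi\in C^\infty(\R^n)$ satisfy \eqref{hyp}. Fix $c_0>0$ such that $|\nabla\varphi|\ge2c_0$ outside a compact set, and put
\[
m=\max(c_0,\tfrac12|\nabla\varphi|),\qquad \rho=1/m,\qquad B_x=B(x,\rho(x)).
\]
The function $\rho$ is bounded and Lipschitz, and $\nabla\rho\to0$ at infinity. The \emph{Agmon length} of a curve is the integral of $m$ along it. The \emph{Agmon distance} $d(x,y)$ is the infimum of the Agmon lengths of the curves joining $x$ to $y$.

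A weight is an a.e.\ positive function $\omega$ such that $\omega$ and $\sigma=\omega^{1-p'}$ are locally integrable. We write $\av{f}{E}$ for the Lebesgue average of $f$ over $E$, and we set
\[
v=\omega\,e^{(p/2-1)\varphi},\qquad v'=v^{1-p'}=\sigma\,e^{(p'/2-1)\varphi}.
\]
We say that $\omega\in A_p^\varphi$ if there are $C<\infty$ and $\theta\in(0,1)$ such that
\begin{align}
\av{\omega}{B}\av{\sigma}{B}^{p-1}&\le C &&\text{for all }B=B(x,r)\text{ with }r\le\rho(x),\tag{A1}\label{A1}\\
\av{v}{B_y}&\le C\,e^{p\theta d(x,y)}\av{v}{B_x}&&\text{for all }x,y\in\R^n.\tag{A2}\label{A2}
\end{align}

The map $f\mapsto e^{-\varphi/2}f$ is unitary from $L^2(\mu_\varphi)$ onto $L^2(dx)$. It is also isometric from $L^p(\omega\mu_\varphi)$ onto $L^p(v)=L^p(v\,dx)$. It turns $\nabla$ and $-\Delta_\varphi$ into
\[
D=\nabla+\tfrac12\nabla\varphi,\qquad H=D^*D=-\Delta+V,\qquad V=\tfrac14|\nabla\varphi|^2-\tfrac12\Delta\varphi .
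\]
By \eqref{hyp}, $V/m^2\to1$ at infinity. The operator $H\ge0$ is essentially self-adjoint on $C_c^\infty$. The projection onto its kernel is $\Pi f=\langle f,h_0\rangle h_0$, where $h_0$ is a normalized multiple of $e^{-\varphi/2}$ if $\mu_\varphi$ is finite, and $h_0=0$ otherwise. The Bakry-Riesz vector, taken to be zero on the kernel of $\Delta_\varphi$, becomes the $L^2$ contraction
\[
R=DH^{-1/2}(I-\Pi).
\]
Adjoints are always taken in the unweighted $L^2$ space. Weighted bounds are understood on bounded functions with compact support.

\begin{remark}
We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ for $a\lesssim b\lesssim a$. Constants may depend on $n,p,\varphi$ and on auxiliary parameters. Outside Section \ref{secgauss} they may also depend on the weight. They never depend on a point, a scale or a test function.
\end{remark}

\subsection{Preliminaries}

\begin{lemma}\label{geo}
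\begin{enumerate}[a)]
\item Fix $A\ge1$. For $y\in AB_x$ we have $\rho(y)\approx\rho(x)$, $d(x,y)\lesssim1$ and $|\varphi(x)-\varphi(y)|\lesssim1$. Uniformly in such $y$, as $|x|\to\infty$,
\[
\rho(y)/\rho(x)\to1,\qquad\rho(x)|\nabla\varphi(y)-\nabla\varphi(x)|\to0 .
\]
\item Let $\ell$ be continuous and let $K$ be an open ball. Suppose that $\ell$ increases by at most $C_0+\theta\Lambda$ along every curve of Agmon length $\Lambda$ that avoids $K$. Then $\ell(y)-\ell(x)\le\theta d(x,y)+2C_0+\operatorname{osc}_K\ell$ for all $x,y$.
\item For every $\varepsilon>0$,
\[
\rho(y)\lesssim e^{\varepsilon d(x,y)}\rho(x),\qquad\int e^{-\varepsilon d(x,y)}\rho(y)^{-n}dy\lesssim1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For large $|x|$, item a) follows from the boundedness of $\rho$, from $\nabla\rho\to0$ and from \eqref{hyp}. For the remaining $x$ it follows by continuity. For b), take a curve from $x$ to $y$. If it meets $K$, remove the part between its first and last points in $\overline K$.

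The first estimate in c) is b) for $\ell=\log\rho$, since $|\nabla\log\rho|\le\varepsilon m$ near infinity. Applying it along an almost minimizing curve gives $|x-y|\lesssim e^{2\varepsilon d(x,y)}\rho(x)$. Hence $\int_{d(x,y)\le k}\rho(y)^{-n}dy\lesssim e^{3n\varepsilon k}$. As $\varepsilon$ is arbitrary, the second estimate follows.
\end{proof}

We use two Euclidean theorems. Let $w$ be a classical $A_p$ weight for Lebesgue measure, with characteristic $[w]$. The Hardy-Littlewood maximal operator $M$ has norm $\lesssim[w]^{1/(p-1)}$ on $L^p(w)$ \cite{Bu}. A Calder\'on-Zygmund operator has norm $\lesssim[w]^{\max(1,1/(p-1))}$ \cite{Hy}. By scaling, the latter bound holds uniformly in $\lambda>0$ for
\[
T_\lambda=\nabla(\lambda^2-\Delta)^{-1/2}.
\]

\begin{lemma}\label{loc}
Suppose that \eqref{A1} holds for the radii $r\le a\rho(x)$, for some $a>0$, and let $A\ge1$. Then \eqref{A1} holds for $r\le A\rho(x)$, both for $(\omega,\sigma)$ and for $(v,v')$. The averages of $v$ over the balls and cubes of size $\approx\rho(x)$ in $AB_x$ are comparable. On $AB_x$, the weight $v$ agrees with a classical $A_p$ weight whose characteristic is bounded independently of $x$.
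\end{lemma}

\begin{proof}
By Lemma \ref{geo} a), $v/\omega$ is comparable to a constant on $AB_x$. Take two intersecting balls of radius $a'\rho(x)$ in $AB_x$, with $a'$ small. They lie in a ball of comparable radius to which the hypothesis applies. So their $v$-averages are comparable, and so are their $v'$-averages. A chain of boundedly many such balls gives the first two claims. For the last one, restrict $v$ to a cube containing $AB_x$ and extend it by reflections and periodicity, as in \cite{Ry}. The extension has characteristic at most $C_{n,p}$ times that of $v$ over the subcubes of this cube.
\end{proof}

In particular $\av{v'}{B_x}\approx\av{v}{B_x}^{1-p'}$ under \eqref{A1}. Therefore
\begin{equation}\label{dual}
\omega\in A_p^\varphi\iff\sigma\in A_{p'}^\varphi .
\end{equation}

\section{The characterization and its corollary}

Here is the main result. It is proved in Section \ref{secproof}, using the parametrix of Section \ref{secpar}.

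\begin{theorem}\label{main}
Let $\varphi$ satisfy \eqref{hyp}, let $1<p<\infty$ and let $\omega$ be a weight. Then $\mathcal R_\varphi$ and $\mathcal R_\varphi^*$ are both bounded on $L^p(\omega\mu_\varphi)$ if and only if $\omega\in A_p^\varphi$.
\end{theorem}

For $p=2$, the boundedness of the two operators means that $\mathcal R_\varphi$ is bounded on $L^2(\omega\mu_\varphi)$ and on $L^2(\omega^{-1}\mu_\varphi)$. The theorem gives a way to construct all admissible weights.

\begin{corollary}\label{fact}
The operators $\mathcal R_\varphi$ and $\mathcal R_\varphi^*$ are bounded on $L^p(\omega\mu_\varphi)$ if and only if $\omega=\omega_0e^\psi$, where $\omega_0$ satisfies \eqref{A1} and $\av{\omega_0}{B_x}\approx1$, and where $\psi$ is locally Lipschitz with
\[
\Big|\nabla\psi+\frac{p-2}2\nabla\varphi\Big|\le\theta\,\frac p2\,|\nabla\varphi|
\]
a.e.\ outside a compact set, for some $\theta<1$.
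\end{corollary}

\begin{proof}
Let $\omega\in A_p^\varphi$ and put $g(x)=\sup_y\big(\log\av{v}{B_y}-p\theta d(x,y)\big)$. By \eqref{A2}, $g(x)-\log\av{v}{B_x}$ is bounded. Moreover $|g(x)-g(y)|\le p\theta d(x,y)$. So $|\nabla g|\le p\theta m$, and $g$ has uniformly bounded oscillation on the balls $B_x$. Take $\omega_0=ve^{-g}$ and $\psi=g-(p/2-1)\varphi$.

Conversely, apply Lemma \ref{geo} b) to $g=\psi+(p/2-1)\varphi$. We get $|g(x)-g(y)|\le p\theta d(x,y)+C$. Since $v=\omega_0e^g$, both \eqref{A1} and \eqref{A2} follow.
\end{proof}

\begin{remark}
The adjoint cannot be left out of Theorem \ref{main}. Take $\varphi=x_1$, $p=2$ and $\omega=e^{x_1}$, so that \eqref{A2} holds only with $\theta\ge1$. Then $\omega\mu_\varphi=dx$, and $\mathcal R_\varphi$ is the bounded Fourier multiplier $i\xi(|\xi|^2+i\xi_1)^{-1/2}$.
\end{remark}

\section{Parametrix}\label{secpar}

For $0<\theta<1$, let $J_\theta$ be the integral operator on $(\R^n,dx)$ with kernel
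\[
J_\theta(x,y)=\rho(y)^{-n}\Big(e^{-\theta d(x,y)}+\Big(\frac{|x-y|}{\rho(y)}\Big)^{\frac12-n}\one_{B_y}(x)\Big).
\]
We call the two terms its global part and its local part. By Lemma \ref{geo} and Schur's test, $J_\theta$ is bounded on $L^2$. We also have the kernel inequality
\begin{equation}\label{alg}
J_{\theta'}J_{\theta'}\lesssim J_\theta\qquad(\theta<\theta').
\end{equation}
For the two global parts, this follows from the triangle inequality and Lemma \ref{geo} c). Composing a global part with a local one changes $d$ by a bounded amount and $\rho$ by a bounded factor. For the two local parts, note that the convolution of $|z|^{1/2-n}\one_{|z|<C}$ with itself is $\lesssim|z|^{1/2-n}\one_{|z|<2C}$.

Fix $\chi\in C_c^\infty(B(0,3))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,2)$. Put $\chi_{x_0}(x)=\chi((x-x_0)/\rho(x_0))$.

\begin{proposition}\label{par}
Let $0<\theta<1$. For all $x_0\in\R^n$ and $f\in L^2$,
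\[
|Rf-T_{m(x_0)}(\chi_{x_0}f)|\lesssim J_\theta|f|\qquad\text{a.e.\ on }B_{x_0}.
\]
\end{proposition}

To prove this, fix $\eta\in(0,1)$. In this section, an estimate ``$\lesssim J|f|$'' means that the bound $C_\theta J_\theta|f|$ holds for every $\theta<\eta$. By \eqref{alg}, such estimates can be composed. They suffice for the proposition, since $\eta$ is arbitrary.

Choose $0\le W\in C_c^\infty$, supported in a ball $K$, such that $V+W\ge\eta^2m^2$. By Weyl's theorem, the essential spectrum of $H$ lies in $[\eta^2c_0^2,\infty)$. Hence the operators
\[
S_s=(H+s^2)^{-1}(I-\Pi),\qquad s>0,
\]
are uniformly bounded on $L^2$. We compare them with
\[
G_s=(H+W+s^2)^{-1},\qquad P=\frac2\pi\int_0^\infty G_s\,ds=(H+W)^{-1/2}.
\]
The kernels $G_s(x,y)$ are symmetric and positive, and they decrease in $s$.

\begin{lemma}\label{green}
We have $mP|f|\lesssim J|f|$ and $G_0|f|\lesssim J|f|$.
\end{lemma}

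\begin{proof}
Let $\theta<\eta$ and $m_s=(m^2+s^2)^{1/2}$. Let $g$ be bounded and Lipschitz with $|\nabla g|\le\theta m$. For real $f$ and $u=G_sf$, Agmon's identity gives
\[
\int fe^{2g}u=\int|\nabla(e^gu)|^2+(V+W+s^2-|\nabla g|^2)(e^gu)^2\ge(\eta^2-\theta^2)\|m_se^gu\|_2^2 .
\]
Thus $\|m_se^gG_sf\|_2\lesssim\|m_s^{-1}e^gf\|_2$.

Suppose that $|x-y|\ge\rho(y)$. As $\rho$ is Lipschitz, the balls $aB_x$ and $aB_y$ are disjoint for a small fixed $a$. On their product, $G_s$ is subharmonic in each variable, so $G_s(x,y)$ is at most its mean value there. We estimate this mean with $f=\one_{aB_y}$ and $g=\theta\min(d(\cdot,y),T)$, with $T$ large. The result is
\begin{equation}\label{far}
G_s(x,y)\lesssim\frac{(\rho(x)\rho(y))^{-n/2}}{m_s(x)m_s(y)}\,e^{-\theta d(x,y)} .
\end{equation}
By Cauchy-Schwarz, $\int_0^\infty(m_s(x)m_s(y))^{-1}ds\lesssim(\rho(x)\rho(y))^{1/2}$. By Lemma \ref{geo} c), it follows that $m(x)P(x,y)\lesssim\rho(y)^{-n}e^{-(\theta-\varepsilon)d(x,y)}$ for every $\varepsilon>0$.

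Now let $x\in B_y$. On $B_y$ we have $V+W\ge c\,m(y)^2$. Let $E$ be the convolution kernel of $(-\Delta+s^2+c\,m(y)^2)^{-1}$. Then $G_s(\cdot,y)-E(\cdot-y)$ is a subsolution of $-\Delta+s^2+c\,m(y)^2$ in $B_y$. The maximum principle and \eqref{far} give
\[
G_s(x,y)\le E(x-y)+C\rho(y)^{-n}m_s(y)^{-2}.
\]
Integrate in $s$. The first term yields the kernel of $(c\,m(y)^2-\Delta)^{-1/2}$. In every dimension, the kernel of $(c-\Delta)^{-1/2}$ is $\lesssim|z|^{1/2-n}$ for $|z|<1$. By scaling, $m(x)P(x,y)\lesssim J_\theta(x,y)$.

This proves the first claim. The second follows because $m\ge c_0$ and $G_0=P^2$.
\end{proof}

\begin{lemma}\label{red}
Let $\Psi(x)=e^{-\theta d(x,0)}$ with $\theta<\eta$. Then $|h_0|\lesssim\Psi$. Moreover,
\[
m\int_0^\infty|S_sf|\,ds\lesssim J|f| .
\]
\end{lemma}

\begin{proof}
Note that $J_\theta\one_K\lesssim\Psi$ and $\Psi(x)\Psi(y)\lesssim J_\theta(x,y)$. Since $h_0=G_0(Wh_0)$, Lemma \ref{green} gives $|h_0|\lesssim\Psi$. Hence $|\Pi f|\lesssim J|f|$. The function $u=S_sf$ satisfies
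\begin{equation}\label{res}
u=G_s(f-\Pi f+Wu).
\end{equation}
Using $G_s\le G_0$ and iterating $N$ times, we get $|u|\lesssim J|f|+(G_0W)^N|u|$. On $K\times K$ we have $G_0(x,y)\lesssim|x-y|^{1/2-n}$, so $W(G_0W)^{N-1}$ has a bounded kernel when $N=2n+2$. Therefore, uniformly in $s$,
\begin{equation}\label{res2}
|S_sf|\lesssim J|f|+\Psi\,\|S_sf\|_{L^1(K)} .
\end{equation}

Apply \eqref{res2} first to a function $h$ with $|h|\le\one_K$. The uniform $L^2$ bound on $S_s$ gives $|S_sh|\lesssim\Psi$. Since $S_s$ is self-adjoint, it follows that $\|S_sf\|_{L^1(K)}\lesssim\int\Psi|f|$ for every $f\in L^2$. Now \eqref{res2} gives $|S_sf|\lesssim J|f|$, and \eqref{res} improves this to $|S_sf|\lesssim G_s(|f|+J|f|)$. Integrate in $s$ and use Lemma \ref{green}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{par}]
Write $B=B_{x_0}$, $\lambda=m(x_0)$, $\zeta=\chi_{x_0}$ and $u_s=S_sf$. Then
\[
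(-\Delta+\lambda^2+s^2)(\zeta u_s)=\zeta(f-\Pi f)+\big((\lambda^2-V)\zeta+\Delta\zeta\big)u_s-2\operatorname{div}(u_s\nabla\zeta).
\]
The coefficient of $u_s$ in the second term is $O(\lambda^2)$ and is supported in $3B$. The field $\nabla\zeta$ is $O(\lambda)$ and is supported in $3B\setminus2B$. The kernel $E_s$ of $(-\Delta+\lambda^2+s^2)^{-1}$ satisfies $|\nabla E_s(z)|\lesssim|z|^{1-n}$ and $|\nabla^2E_s(z)|\lesssim|z|^{-n}$, uniformly in $\lambda$ and $s$. So for $x\in B$,
\[
\big|Du_s-\nabla E_s*(\zeta(f-\Pi f))\big|(x)\lesssim m(x)|u_s(x)|+\lambda^2\int_{3B}|x-z|^{1-n}|u_s(z)|\,dz .
\]
By the spectral theorem, $\frac2\pi\int_0^\infty Du_s\,ds=Rf$ and $\frac2\pi\int_0^\infty\nabla E_s*h\,ds=T_\lambda h$, as improper integrals in $L^2$. We have $\lambda|x-z|^{1-n}\lesssim J_\theta(x,z)$ on $B\times3B$. Lemma \ref{red} and \eqref{alg} therefore give
\[
|Rf-T_\lambda(\zeta(f-\Pi f))|\lesssim J|f|\qquad\text{on }B.
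\]
Finally, $|\nabla h_0|\le m|h_0|$, and $(\lambda^2-\Delta)^{-1/2}$ has norm $1/\lambda$ on $L^\infty$. Thus $|T_\lambda(\zeta h_0)|\lesssim\sup_{3B}|h_0|$. On $B$ this gives $|T_\lambda(\zeta\Pi f)|\lesssim\Psi\int\Psi|f|\lesssim J|f|$.
\end{proof}

\section{Proof of the main result}\label{secproof}

We work with $R$ on $L^p(v)$. Let $\mathcal G$ denote both the operator $(1-\Delta)^{-1/2}$ and its radial kernel
\[
\mathcal G(r)=c_n\int_0^\infty t^{-(n+1)/2}e^{-t-r^2/4t}\,dt .
\]
This kernel satisfies $-\mathcal G'(r)\approx r^{-n}$ for $r\le1$, and $|\mathcal G'(r)|\lesssim\mathcal G(r)$ for $r\ge1$.

\subsection{Estimate from below}

\begin{proposition}\label{nec1}
If $R$ is bounded on $L^p(v)$, then \eqref{A1} holds.
\end{proposition}

\begin{proof}
Let $r\le a\rho(x_0)$ with $a\le1/6$. Put $B=B(x_0,r)$ and $B'=B(x_0+4re_1,r)$. On $B'\times B$, the first component of the kernel of $T_{m(x_0)}$ has constant sign and modulus $\gtrsim r^{-n}$, whereas $J_{1/2}\lesssim a^{1/2}r^{-n}$. Fix $a$ small. By Proposition \ref{par}, every bounded $f\ge0$ supported in $B$ satisfies $|Rf|\gtrsim r^{-n}\int f$ on $B'$.

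Take $f=\min(v',N)\one_B$ and let $N\to\infty$. This gives $\av{v}{B'}\av{v'}{B}^{p-1}\lesssim1$. The same holds with $B$ and $B'$ exchanged. Multiply the two inequalities and use $\av{v}{B'}\av{v'}{B'}^{p-1}\ge1$. We obtain $\av{v}{B}\av{v'}{B}^{p-1}\lesssim1$, and Lemma \ref{loc} finishes the proof.
\end{proof}

Assume \eqref{A1} from now on. For $k\in\Z^n$ let $I_k=k+[0,1)^n$, and let $v_k(x)$ be the average of $v$ over $x+\rho(x)I_k$. Consider a sequence $|x_j|\to\infty$ along which the limits
\[
e=\lim_j\frac{\nabla\varphi(x_j)}{|\nabla\varphi(x_j)|},\qquad\bar v_k=\lim_j\frac{v_k(x_j)}{v_0(x_j)}\quad(k\in\Z^n)
\]
exist. We call the step function $\bar v=\sum_k\bar v_k\one_{I_k}$ a \emph{profile} of $v$. By Lemmas \ref{geo} a) and \ref{loc}, every sequence tending to infinity has a subsequence that defines a profile. By the same lemmas, $\bar v_k\approx\bar v_l$ for touching cubes, with constants independent of $k,l$ and of the profile.

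\begin{lemma}\label{glue}
Suppose that there are $C_1$ and $\theta_0\in(0,1)$ such that every profile satisfies $\bar v_k\le C_1e^{p\theta_0|k|}$ for all $k$. Then \eqref{A2} holds.
\end{lemma}

\begin{proof}
Let $\ell(x)=p^{-1}\log\av{v}{B_x}$ and $L\ge1$. For $|x|$ large, depending on $L$, we have $v_k(x)\le2C_1e^{p\theta_0|k|}v_0(x)$ whenever $|k|\le2L+\sqrt n$. Otherwise we could extract a profile that violates the hypothesis. By Lemma \ref{loc}, for $|x|$ large,
\[
\ell(y)-\ell(x)\le C_2+\theta_0|y-x|/\rho(x)\qquad\text{if }|y-x|\le2L\rho(x),
\]
where $C_2$ does not depend on $L$.

By Lemma \ref{geo} a), a curve of Agmon length $\Lambda\le L$ that starts at a far point $x$ ends within Euclidean distance $(\Lambda+1)\rho(x)$ of $x$. So $\ell$ increases along it by at most $C_2+1+\theta_0\Lambda$. Pick $\theta\in(\theta_0,1)$, and then $L$ with $C_2+1\le(\theta-\theta_0)L$. Any curve that avoids a large ball can be cut into pieces of Agmon length $L$ and one shorter piece. If its total Agmon length is $\Lambda$, then $\ell$ increases along it by at most $C_2+1+\theta\Lambda$. Lemma \ref{geo} b) now gives \eqref{A2}.
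\end{proof}

\begin{proposition}\label{nec2}
If $R$ and $R^*$ are bounded on $L^p(v)$, then \eqref{A2} holds.
\end{proposition}

\begin{proof}
Let $(x_j)$ define a profile $\bar v$ with direction $e$, and put $\rho_j=\rho(x_j)$. In the variable $z=(x-x_j)/\rho_j$, the operators $\rho_jD$ and $\rho_j^2H$ become
\[
D_j=\nabla+\tfrac12\rho_j\nabla\varphi(x_j+\rho_jz),\qquad H_j=-\Delta+\rho_j^2V(x_j+\rho_jz).
\]
The operator $R$ becomes a contraction $R_j$ with $R_jH_j^{1/2}=D_j$.

Let $u\in C_c^\infty$. By Lemma \ref{geo} a), $D_ju\to(\nabla+e)u$ and $H_ju\to(1-\Delta)u$ in $L^2$. Convergence on a common core implies that $F(H_j)\to F(1-\Delta)$ strongly for bounded continuous $F$ \cite[Theorems VIII.20 and VIII.25]{RS}. With $F(t)=\sqrt{|t|}/(1+|t|)$ we get
\[
H_j^{1/2}u=F(H_j)(1+H_j)u\longrightarrow(1-\Delta)^{1/2}u .
\]
Hence $R_j(1-\Delta)^{1/2}u\to(\nabla+e)u$. By density, $R_j\to(\nabla+e)\mathcal G$ strongly. The operator $(e\cdot\nabla)\mathcal G$ is antisymmetric, so for real $f,h\in L^2$,
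\begin{equation}\label{sym}
\langle R_jf,he\rangle+\langle R_j^*(fe),h\rangle\longrightarrow2\langle\mathcal Gf,h\rangle .
\end{equation}

Let $f$ and $h$ be finite linear combinations of the $\one_{I_k}$. Estimate the left side of \eqref{sym} by the weighted bounds for $R$ and $R^*$. For each fixed $k$ and all large $j$, the average of $v'$ over $x_j+\rho_jI_k$ is $\lesssim v_k(x_j)^{1-p'}$, with a constant independent of $k$. In the limit we obtain
\[
|\langle\mathcal Gf,h\rangle|\lesssim\|f\|_{L^p(\bar v)}\|h\|_{L^{p'}(\bar v^{1-p'})} .
\]
This inequality extends to all $f$ and $h$. Indeed, if $I_k$ and $I_l$ do not touch, the positive kernel $\mathcal G(|x-y|)$ is comparable on $I_k\times I_l$ to its average there. The contribution of the touching cubes is bounded by Young's inequality, since $\bar v_k\approx\bar v_l$. Thus $\mathcal G$ has norm at most $N$ on $L^p(\bar v)$, where $N\ge1$ does not depend on the profile.

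Put $\delta=1/(2N^2)$. The operator
\[
(1-\delta-\Delta)^{-1}=\sum_{i\ge0}\delta^i\mathcal G^{2i+2}
\]
has norm at most $2N^2$ on $L^p(\bar v)$. Its kernel is $\gtrsim e^{-\theta_0|x-y|}$ for any fixed $\theta_0\in(\sqrt{1-\delta},1)$. Testing on $\one_{I_0}$ gives $\bar v_k\lesssim e^{p\theta_0|k|}$, uniformly over the profiles. Lemma \ref{glue} completes the proof.
\end{proof}

\subsection{Estimate from above}

By Vitali's lemma, choose balls $B_i=B_{x_i}$ that cover $\R^n$ and such that the $\frac15B_i$ are disjoint. By Lemma \ref{geo}, the balls $AB_i$ have bounded overlap for each $A$, and
\begin{equation}\label{sum}
\sup_i\sum_je^{-\varepsilon d(x_i,x_j)}<\infty\qquad\text{for every }\varepsilon>0 .
\end{equation}

\begin{proposition}\label{suf}
If $\omega\in A_p^\varphi$, then $R$ is bounded on $L^p(v)$.
\end{proposition}

\begin{proof}
Let $\theta$ be as in \eqref{A2} and fix $\theta'\in(\theta,1)$. On $B_i$, the local part of $J_{\theta'}|f|$ is $\lesssim M(f\one_{AB_i})$ for a fixed $A$. So Proposition \ref{par} gives, on $B_i$,
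\[
|Rf|\lesssim|T_{m(x_i)}(\chi_{x_i}f)|+M(f\one_{AB_i})+\sum_je^{-\theta'd(x_i,x_j)}\av{|f|}{B_j}.
\]
We may assume $A\ge3$. By Lemma \ref{loc} and the Euclidean theorems, the first two terms have norm $\lesssim\|f\one_{AB_i}\|_{L^p(v)}$ in $L^p(B_i,v)$. The $p$-th powers of these bounds can be summed by bounded overlap.

For the third term, write $v(B)=\int_Bv$. H\"older's inequality and \eqref{A1} give $\av{|f|}{B_j}\lesssim v(B_j)^{-1/p}\|f\one_{B_j}\|_{L^p(v)}$. So its norm in $L^p(B_i,v)$ is $\lesssim\sum_ja_{ij}\|f\one_{B_j}\|_{L^p(v)}$, where
\[
a_{ij}=e^{-\theta'd(x_i,x_j)}\Big(\frac{v(B_i)}{v(B_j)}\Big)^{1/p}\lesssim e^{-(\theta'-\theta)d(x_i,x_j)}\Big(\frac{\rho(x_i)}{\rho(x_j)}\Big)^{n/p}\lesssim e^{-(\theta'-\theta)d(x_i,x_j)/2}.
\]
Here we used \eqref{A2} and Lemma \ref{geo} c). By \eqref{sum} and Schur's test, the matrix $(a_{ij})$ is bounded on $\ell^p$.
\end{proof}

\subsection{Conclusion}

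\begin{proof}[Proof of Theorem \ref{main}]
Necessity is contained in Propositions \ref{nec1} and \ref{nec2}. Conversely, let $\omega\in A_p^\varphi$. By Proposition \ref{suf} and \eqref{dual}, $R$ is bounded on $L^p(v)$ and on $L^{p'}(v')$. The second bound says that $R^*$ is bounded on $L^p(v)$.
\end{proof}

\section{The classical set of weights}

We now turn to the characteristic $Q_p(\omega)$ of the introduction. From here on, $\omega(E)=\int_E\omega\,d\mu_\varphi$, and likewise for $\sigma$. If $E$ is a subset of a ball $B$, H\"older's inequality gives
\begin{equation}\label{ainf}
\frac{\omega(B)}{\omega(E)}\le Q_p(\omega)\Big(\frac{\mu_\varphi(B)}{\mu_\varphi(E)}\Big)^p,\qquad
\frac{\sigma(B)}{\sigma(E)}\le Q_p(\omega)^{\frac1{p-1}}\Big(\frac{\mu_\varphi(B)}{\mu_\varphi(E)}\Big)^{p'} .
\end{equation}

\begin{theorem}\label{classical}
Let $\varphi$ satisfy \eqref{hyp} and let $Q_p(\omega)<\infty$. Then $\omega\in A_p^\varphi$. In particular, $\mathcal R_\varphi$ and $\mathcal R_\varphi^*$ are bounded on $L^p(\omega\mu_\varphi)$.
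\end{theorem}

\begin{proof}
Condition \eqref{A1} holds because $\varphi$ has bounded oscillation on the balls $B_x$. Let $(x_j)$ define a profile $\bar v$ with direction $e$, and use the variable $z=(x-x_j)/\rho(x_j)$. Normalize $\mu_\varphi$ to have density $1$ at $z=0$. On any fixed bounded set and for $j$ large, this density is within a factor $2$ of $e^{-2e\cdot z}$.

Fix $k\in\Z^n$ with $t=e\cdot k\ge0$, and put $r=C_n(1+|k|)^2$. Consider the concentric balls
\[
U_i=B\big((r-2\sqrt n)e,\ r-i\big),\qquad i=0,1,\dots,\lfloor t\rfloor+1 .
\]
If $C_n$ is large, then $I_0\subset U_0$ and $I_k\subset U_{\lfloor t\rfloor}$. Integrating first over the hyperplanes orthogonal to $e$, we find for large $j$ that
\[
\mu_\varphi(U_i)\approx e^{-2i}r^{(n-1)/2}\approx\mu_\varphi(U_i\setminus U_{i+1})\qquad(0\le i\le t),
\]
with constants depending only on $n$. By \eqref{ainf}, $\omega(U_{i+1})\le e^{-c}\omega(U_i)$ for some $c\in(0,1)$ independent of $k$ and $j$. Also $\omega(U_0)\lesssim r^{p(n-1)/2}\omega(I_0)$. Since $\omega e^{-\varphi}=ve^{-p\varphi/2}$, we conclude that
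\[
\bar v_k\lesssim(1+|k|)^{p(n-1)}e^{(p-c)t}\le(1+|k|)^{p(n-1)}e^{(p-c)|k|} .
\]

If $e\cdot k<0$, apply the same argument to $\sigma$ and $p'$, with the roles of $I_0$ and $I_k$ exchanged. It gives $\bar v_k^{\,p'-1}\lesssim(1+|k|)^{p'(n-1)}e^{(p'-c)|k|}$. In both cases $\bar v_k\lesssim e^{p\theta_0|k|}$ with a fixed $\theta_0<1$, and Lemma \ref{glue} applies.
\end{proof}

\section{Case of the Gauss space}\label{secgauss}

Let $\varphi=|x|^2/2$ and $d\gamma=e^{-|x|^2/2}dx$, and write $\mathcal R$ for $\mathcal R_\varphi$. We take $m=\max(1,|x|/2)$. By Lemma \ref{geo} b), $d$ differs by a bounded amount from the distance $d_\gamma$ of the metric $\frac12|x||dx|$. By rotational symmetry, $d_\gamma(x,y)$ can be computed in a plane containing $0$, $x$ and $y$. There, $z\mapsto z^2/4$ is a local isometry onto the Euclidean plane away from the origin. This yields
\[
d_\gamma(x,y)=\begin{cases}\frac14|x-y|\,|x+y|&\text{if }x\cdot y\ge0,\\[2pt]\frac14(|x|^2+|y|^2)&\text{if }x\cdot y<0.\end{cases}
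\]

\begin{corollary}
The operators $\mathcal R$ and $\mathcal R^*$ are bounded on $L^p(\omega\gamma)$ if and only if \eqref{A1} holds and, for some $\theta<1$ and $C<\infty$,
\[
\frac{\av{\omega}{B_y}}{\av{\omega}{B_x}}\le C\exp\Big(p\theta\,d_\gamma(x,y)+\frac{p-2}4\big(|x|^2-|y|^2\big)\Big)\qquad\text{for all }x,y .
\]
\end{corollary}

For example, if $\Sigma$ is a symmetric matrix, the weight $e^{\Sigma x\cdot x/2}$ is admissible exactly when the spectrum of $\Sigma$ lies in $(1-p,1)$. The Poisson class is much smaller. For $\omega=(1+|x|)^\varepsilon$ and large $|x|$, subordination gives $P_1\omega(x)\gtrsim|x|^\varepsilon$ and $P_1\omega^{-1}(x)\gtrsim(\log|x|)^{-1/2}$. So $\widetilde Q_2(\omega)=\infty$.

Our last result is the sharp estimate in the classical characteristic. In its proof, all constants depend only on $n$ and $p$.

\begin{theorem}\label{gauss}
Let $Q_p(\omega)$ be the characteristic over all Euclidean balls with respect to $\gamma$. Then
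\[
\|\mathcal Rf\|_{L^p(\omega\gamma)}\le C_{n,p}\,Q_p(\omega)^{\max(1,\frac1{p-1})}\|f\|_{L^p(\omega\gamma)} .
\]
\end{theorem}

By monotone convergence, the inequality that defines $Q_p(\omega)$ also holds on half-spaces and on $\R^n$, and so does \eqref{ainf}. We first enclose sectors in balls or half-spaces.

\begin{lemma}\label{sector}
Let $e$ be a unit vector, $r\ge2$, $0<\beta\le\pi/3$ and $1/r\le l\le\infty$. Put $\tau=\min(1,r\beta+\sqrt{l/r})$. The sector $\{r\le|z|\le r+l,\ \angle(z,e)\le\beta\}$ lies in a ball or half-space $U$ with
\[
\gamma(U)\lesssim r^{-1}\tau^{n-1}e^{-r^2\cos^2\beta/2}.
\]
\end{lemma}

\begin{proof}
If $\tau\ge1/2$, take $U=\{z\cdot e\ge r\cos\beta\}$. Otherwise let $r_*=8r\tau^2$, and write $z=(r-1/r+h)e+z_\perp$ with $z_\perp\perp e$. In the sector we have $1/(2r)\le h\le2r\tau^2$ and $|z_\perp|\le2\tau$. Hence the sector lies in the ball $U=\{h^2+|z_\perp|^2<2r_*h\}$. Its measure satisfies
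\[
\gamma(U)\lesssim\int_0^\infty e^{-(r-1/r+h)^2/2}(r_*h)^{(n-1)/2}dh\lesssim r^{-1}\tau^{n-1}e^{-r^2/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss}]
Write $Q=Q_p(\omega)\ge1$. On each ball $B_i$ of Section \ref{secproof}, split $f=\chi_{x_i}f+(1-\chi_{x_i})f$.

\textbf{The local part.} After conjugation, Proposition \ref{par} gives
\[
|R(\chi_{x_i}f)|\lesssim|T_{m(x_i)}(\chi_{x_i}^2f)|+M(f\one_{3B_i})\qquad\text{on }B_i .
\]
The weight $v$ has characteristic $\lesssim Q$ over the subcubes of a cube circumscribed about $3B_i$, and so does its extension by reflections. The Euclidean theorems and bounded overlap give the required bound for this part.

\textbf{The global kernel.} It remains to bound the operator with kernel $|\mathcal K(x,y)|$ on the region $|x-y|\gtrsim(1+|x|+|y|)^{-1}$. Here $\mathcal K$ is the kernel, with respect to $\gamma$, of $\mathcal R=\pi^{-1/2}\int_0^\infty t^{-1/2}\nabla e^{t\Delta_\varphi}dt$. The estimate \eqref{ker} below is of a known type \cite{MPS,Pe}, and we include its proof.

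Put $a=|x+y|$, $b=|x-y|$ and $s=\tanh(t/2)$. By Mehler's formula, the kernel of $e^{t\Delta_\varphi}$ is
\[
c_n(1+s)^ns^{-n/2}\exp\Big(\frac{a^2+b^2}8-\frac{sa^2+b^2/s}8\Big).
\]
The $x$-gradient of the exponent is $\frac{1-s}4\big((x+y)-(x-y)/s\big)$. Since $t\ge2s$ and $dt=2\,ds/(1-s^2)$,
\[
|\mathcal K(x,y)|\lesssim\int_0^1s^{-(n+1)/2}\Big(a+\frac bs\Big)\exp\Big(\frac{a^2+b^2}8-\frac{sa^2+b^2/s}8\Big)ds .
\]
If $x\cdot y\le0$, then $a\le b$ and $b\gtrsim1$. The exponent is at most $-(1-s)^2b^2/(8s)$, so $|\mathcal K|\lesssim1$. If $x\cdot y>0$, then $ab\gtrsim1$. Substitute $s=bs'/a$ and integrate over all $s'>0$. Laplace's method at $s'=1$ gives
\begin{equation}\label{ker}
|\mathcal K(x,y)|\lesssim\mathcal K_0(x,y):=(a/b)^{n/2}e^{(|x|^2+|y|^2-ab)/4}.
\end{equation}

The constant kernel $1$ has norm $\omega(\R^n)^{1/p}\sigma(\R^n)^{1/p'}\lesssim Q^{1/p}$. This takes care of the case $x\cdot y\le0$. It also takes care of the case $\min(|x|,|y|)<8$, where $\mathcal K_0\lesssim1$. We will prove that the part of $\mathcal K_0$ with $x\cdot y>0$ and $8\le|x|\le|y|$ has norm $\lesssim Q^{1/(p-1)}$. As $\mathcal K_0$ is symmetric, the same bound for $(p',\sigma)$ then shows that the part with $8\le|y|\le|x|$ has norm $\lesssim Q$.

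So let $8\le|x|\le|y|$ and $\vartheta=\angle(x,y)<\pi/2$. Then $\mathcal K_0=(a/b)^{n/2}e^{|x|^2/2-E/4}$, where
\[
E=ab-|y|^2+|x|^2=\frac{4|x|^2|y|^2\sin^2\vartheta}{ab+|y|^2-|x|^2}.
\]
The denominator is at most $2|y|^2$, and also at most $2ab\le4|y|b$. Hence
\begin{equation}\label{E}
E\ge2|x|^2\sin^2\vartheta,\qquad E\ge|x|^2|y|\,b^{-1}\sin^2\vartheta .
\end{equation}

\textbf{Decomposition into sectors.} Let $S\in\{8,16,\dots\}$ and $\kappa\in\{1,\frac12,\frac14,\dots\}$. The piece $(S,\kappa)$ consists of the above pairs with $S\le|x|<2S$ and
\[
b>S/4\quad\text{if }\kappa=1,\qquad\kappa^2S/4<b\le\kappa^2S\quad\text{if }\kappa<1 .
\]
It is empty unless $\kappa S\gtrsim1$. Put $\alpha=\kappa/S$. On this piece $(a/b)^{n/2}\lesssim\kappa^{-n}$, and \eqref{E} gives $E\gtrsim(\vartheta/\alpha)^2$.

Take a maximal $\alpha$-separated set $\{\xi_i\}$ in the unit sphere. Partition the sphere into cells $\Omega_i$, each lying between the caps of radii $\alpha/2$ and $\alpha$ about $\xi_i$. Cut $[S,2S)$ into intervals $[r_0,r_0+\kappa^2S)$. Put $l=\infty$ if $\kappa=1$, and $l=2\kappa^2S+2/S\approx\kappa^2S$ if $\kappa<1$. The piece is covered by the products $X\times Y$ of the sectors
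\[
X=\{r\xi:\ r_0\le r<r_0+\kappa^2S,\ \xi\in\Omega_i\},\qquad Y=\{r\xi:\ r_0\le r<r_0+l,\ \xi\in\Omega_{i'}\}.
\]
Fix such a product that meets the piece. Let $\vartheta_0=\angle(\xi_i,\xi_{i'})$, $N=1+\vartheta_0/\alpha$ and $r_k=r_0+k/S$, and define
\[
X_k=X\cap\{r_k\le|x|<r_{k+1}\},\qquad Y_k=Y\cap\{|y|\ge r_k\},\qquad g_k=S^{-1}\kappa^{n-1}e^{-r_k^2/2}.
\]
Only the indices $0\le k<\kappa^2S^2$ give a non-empty $X_k$, and for these $\gamma(Y_k\setminus Y_{k+1})\approx g_k$. By Lemma \ref{sector} with $\beta=\alpha$, the set $Y_k$ lies in a ball or half-space of measure $\lesssim g_k$. So \eqref{ainf} gives
\begin{equation}\label{top}
\sigma(Y_k)\lesssim Q^{\frac1{p-1}}\,\sigma(Y_k\setminus Y_{k+1}).
\end{equation}

Apply Lemma \ref{sector} again, now about the bisector of $\xi_i$ and $\xi_{i'}$, with $\beta=\vartheta_0/2+\alpha\le\pi/4+2\alpha\le\pi/3$. It gives a ball or half-space $U_k\supset X_k\cup Y_k$ with
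\[
\gamma(U_k)\lesssim N^{n-1}g_k\,e^{r_k^2\sin^2\beta/2}.
\]
Let $(x,y)\in X_k\times Y$ belong to the piece. Then $y\in Y_k$ and $|\vartheta-\vartheta_0|\le2\alpha$. Since $\sin^2(\vartheta/2)\le\frac12\sin^2\vartheta$, we have
\[
\sin^2\beta\le\big(\sin(\vartheta/2)+2\alpha\big)^2\le\tfrac34\sin^2\vartheta+12\alpha^2 .
\]
By \eqref{E}, it follows that $r_k^2\sin^2\beta/2\le3E/16+C$. Consequently
\begin{equation}\label{dom}
\mathcal K_0(x,y)\lesssim\frac{e^{-E/4}}{\kappa S\,g_k}\lesssim\frac{N^{n-1}e^{-E/16}}{\kappa S\,\gamma(U_k)}\lesssim\frac{e^{-cN^2}}{\kappa S\,\gamma(U_k)} .
\end{equation}

\textbf{The Hardy operators.} For $f\ge0$ let
\[
\mathcal Hf=\sum_k\frac{\one_{X_k}}{\gamma(U_k)}\int_{Y_k}f\,d\gamma .
\]
We argue as for sparse operators \cite{Mo}. We have $\omega(X_k)\sigma(Y_k)^{p-1}\le Q\,\gamma(U_k)^p$. Together with \eqref{top}, this gives
\[
\|\mathcal Hf\|_{L^p(\omega\gamma)}^p\lesssim Q^{p'}\sum_k\sigma(Y_k\setminus Y_{k+1})\Big(\frac1{\sigma(Y_k)}\int_{Y_k}\frac f\sigma\,\sigma\,d\gamma\Big)^p\lesssim Q^{p'}\int_Yf^p\omega\,d\gamma .
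\]
The last step is Doob's maximal inequality for the nested sets $Y_k$ and the measure $\sigma\gamma$. So $\mathcal H$ has norm $\lesssim Q^{1/(p-1)}$.

\textbf{Conclusion.} The numbers $e^{-cN^2}$ have bounded sums over $i'$ for fixed $i$, and over $i$ for fixed $i'$. The intervals $[r_0,r_0+l)$ have bounded overlap. By \eqref{dom} and Schur's test, the piece $(S,\kappa)$ has norm $\lesssim(\kappa S)^{-1}Q^{1/(p-1)}$.

For $\kappa=1$, these bounds are summable in $S$. For $\kappa<1$, both $|x|$ and $|y|$ lie in $[S,3S)$, and these annuli have bounded overlap. So the sum of all such pieces with $\kappa S=2^j$ has norm $\lesssim2^{-j}Q^{1/(p-1)}$. Summing over $2^j\gtrsim1$ finishes the proof.
\end{proof}

\begin{remark}[Sharpness of the exponent]
Let $\Gamma=\{|x|<a_0,\ x_1>|x|/2\}$ with $a_0$ small. By Proposition \ref{par}, the kernel of the first component of $R$ has constant sign on $(-\Gamma)\times\Gamma$, and modulus $\gtrsim(|x|+|y|)^{-n}$. For small $\delta>0$ take $\omega=\min(|x|,1)^{(p-1)(n-\delta)}$.

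We have $Q_p(\omega)\lesssim\delta^{1-p}$. For balls of radius at most $1$, this is the Euclidean computation. A larger ball either has $\gamma$-measure $\gtrsim1$ or misses $B(0,1/2)$, and the bound is clear in both cases.

As in \cite{Bu}, testing on truncations of $\sigma\one_\Gamma$ shows that the norm of $\mathcal R$ is $\gtrsim\delta^{-1}\gtrsim Q_p(\omega)^{1/(p-1)}$. The kernel bound is symmetric, so exchanging $(p,\omega)$ with $(p',\sigma)$ gives weights for which the norm is arbitrarily large and $\gtrsim Q_p(\omega)$. Hence the exponent in Theorem \ref{gauss} cannot be lowered.
\end{remark}

\end{document}
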